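# An Elementary Proof of the Slope Heuristics for Regressograms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The slope heuristics calibrates a model selection procedure by doubling the smallest penalty that prevents overfitting. Arlot and Massart (2009) justified it for regressograms with a random design and heteroscedastic noise. Their proof, like the later ones for other models, depends on concentration results for excess risks whose own proofs are long.

We give a short, self-contained proof of their minimal penalty theorem and of their oracle inequalities, under the same assumptions. The only concentration inequalities used are those of Hoeffding and Bernstein. A Poisson sample size turns the empirical excess risk into a sum of independent variables, and a deterministic inequality transfers the result to the true excess risk.

## 1. Introduction

Penalized criteria such as AIC (Akaike, 1973) and $C_p$ (Mallows, 1973) choose a model by adding a charge for complexity to the empirical risk. Under suitable conditions they do asymptotically as well as the best model in the collection (Shibata, 1981; Li, 1987). The charge, however, involves a factor such as the noise level, which is seldom known.

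Birgé and Massart (2007) found a way around this in Gaussian homoscedastic regression. Below a *minimal penalty*, the selected dimension becomes very large, so that this penalty can be located from the data. Twice the minimal penalty is then optimal. These two facts form the *slope heuristics*.

Arlot and Massart (2009), cited as AM below, established both facts for regressograms with a random design and bounded heteroscedastic data. Their proof combines an empirical process theorem of Boucheron and Massart (2011) with results of Arlot (2008) on the deviations and the mean of the true excess risk. Saumard (2012, 2013) and Navarro and Saumard (2017) treated piecewise polynomials and strongly localized bases, through a sharp study of local suprema of empirical processes. Shorter arguments are known when the true and empirical excess risks coincide, as in fixed-design regression (Arlot, 2019) or least-squares density estimation (Lerasle, 2012). They do not coincide under a random design.

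This paper proves the theorems of AM with textbook tools. The proof has two ingredients.

- With a Poisson number of observations, the cells of a partition are independent, so Bernstein's inequality applies to the empirical excess risk. Returning to $n$ observations multiplies the failure probability by at most $e\sqrt n$.
- The true and empirical excess risks are sums of the same squares, weighted by the cell probabilities and by the cell frequencies respectively. Comparing the weights makes a separate study of the true excess risk unnecessary.

Section 2 sets up the problem. Section 3 states the theorems and compares the argument with earlier ones. Appendix A contains the complete proofs.

## 2. Framework

### 2.1 Least-squares regression

Let $(X_1,Y_1),\dots,(X_n,Y_n)$, $n\ge2$, be independent copies of a pair $(X,Y)\in\mathcal X\times\mathbb R$ with law $P$, and let $P_n$ be their empirical measure. Put $s(x)=\mathbb E[Y\mid X=x]$ and $\sigma^2(x)=\operatorname{var}(Y\mid X=x)$. With the contrast $\gamma(t)(x,y)=(t(x)-y)^2$, the excess loss of a predictor $t$ is
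$$\ell(s,t)=P\gamma(t)-P\gamma(s)=\mathbb E\big[(t(X)-s(X))^2\big].$$
Given models $(S_m)_{m\in\mathcal M_n}$, let $s_m$ and $\hat s_m$ minimize $P\gamma$ and $P_n\gamma$ over $S_m$.

### 2.2 Penalized model selection

A penalty is a possibly random map $\operatorname{pen}:\mathcal M_n\to[0,\infty)$. The selected model minimizes $P_n\gamma(\hat s_m)+\operatorname{pen}(m)$, or equivalently
$$\operatorname{crit}(m)=P_n\gamma(\hat s_m)-P_n\gamma(s)+\operatorname{pen}(m).$$
Define the bias, the true excess risk and their empirical versions by
$$b_m=\ell(s,s_m),\qquad \hat b_m=P_n\big(\gamma(s_m)-\gamma(s)\big),$$
$$p_1(m)=P\big(\gamma(\hat s_m)-\gamma(s_m)\big),\qquad p_2(m)=P_n\big(\gamma(s_m)-\gamma(\hat s_m)\big).$$
Then
$$\ell(s,\hat s_m)=b_m+p_1(m),\qquad \operatorname{crit}(m)=\hat b_m-p_2(m)+\operatorname{pen}(m).\tag{1}$$

### 2.3 The slope heuristics

Set
$$v_m=\mathbb E[p_2(m)],\qquad R_m=b_m+v_m .$$
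Suppose that $\hat b_m\approx b_m$ and $p_1(m)\approx p_2(m)\approx v_m$. By (1), the loss is then close to $R_m$, and the penalty $Kv_m$ gives a criterion close to $b_m+(K-1)v_m$. Large models are favoured when $K<1$, and the criterion mimics the loss when $K=2$. The theorems below make this precise.

## 3. Theoretical results

### 3.1 Regressograms

From now on, $S_m$ consists of the functions that are constant on each cell of a partition $(I_\lambda)_{\lambda\in\Lambda_m}$ of $\mathcal X$, and $D_m=\operatorname{Card}(\Lambda_m)$. Write
$$p_\lambda=\mathbb P(X\in I_\lambda),\quad \hat p_\lambda=P_n(X\in I_\lambda),\quad \beta_\lambda=\mathbb E[Y\mid X\in I_\lambda],\quad \sigma_\lambda^2=\operatorname{var}(Y\mid X\in I_\lambda).$$
On $I_\lambda$, the function $s_m$ equals $\beta_\lambda$, and $\hat s_m$ equals the average $\hat\beta_\lambda$ of the responses observed in the cell. On an empty cell we put $\hat\beta_\lambda=\beta_\lambda+\sigma_\lambda$, which reproduces the convention of AM for $\mathbb E[p_1(m)]$. By Pythagoras' theorem,
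$$p_1(m)=\sum_{\lambda\in\Lambda_m}p_\lambda(\hat\beta_\lambda-\beta_\lambda)^2,\qquad p_2(m)=\sum_{\lambda\in\Lambda_m}\hat p_\lambda(\hat\beta_\lambda-\beta_\lambda)^2.\tag{2}$$
Given that a cell contains $j\ge1$ points, $\hat\beta_\lambda$ has mean $\beta_\lambda$ and variance $\sigma_\lambda^2/j$. Therefore
$$v_m=\frac1n\sum_{\lambda\in\Lambda_m}\sigma_\lambda^2\big(1-(1-p_\lambda)^n\big).\tag{3}$$

Call $m$ *admissible* if none of its cells is empty. As in AM, $\hat m$ is any minimizer of $\operatorname{crit}$ among admissible models, and $\inf_m\ell(s,\hat s_m)$ ranges over admissible models. If there is none, we set both $\hat s_{\hat m}$ and this infimum to zero.

### 3.2 Main assumptions

The assumptions and their labels are taken from AM. All constants in them are positive and independent of $n$.

- **(P1)** $\operatorname{Card}(\mathcal M_n)\le c_{\mathcal M}n^{\alpha_{\mathcal M}}$.
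- **(P2)** Some $m_0\in\mathcal M_n$ has $\sqrt n\le D_{m_0}\le c_{\rm rich}\sqrt n$.
- **(Ab)** $|Y|\le A$ almost surely.
- **(An)** $\sigma(X)\ge\sigma_{\min}$ almost surely.
- **(Ap$_u$)** $b_m\le C_+D_m^{-\beta_+}$ for all $m$.
- **(Ar$^X_\ell$)** $D_m\min_{\lambda\in\Lambda_m}p_\lambda\ge c_r$ for all $m$.

The constants $K_1,K_2,K_3$ below depend on the constants in the assumptions and on the parameters of the theorem in which they appear, but not on $n$.

### 3.3 Minimal penalties

For the first theorem, (P2) is replaced by the following condition, which implies it for large $n$.

- **(P2+)** For each $l\in[\sqrt n,\ c_0n/(c_{\rm rich}\ln n)]$, some $m\in\mathcal M_n$ has $l\le D_m\le c_{\rm rich}l$.

**Theorem 1** (AM, Theorem 2). *Make the assumptions of Section 3.2, with (P2+). Let $K\in[0,1)$, and suppose that with probability at least $1-L_{\rm pen}n^{-2}$,*
$$0\le\operatorname{pen}(m)\le Kv_m\quad\text{for all }m\in\mathcal M_n .$$
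*Then there are $K_1,K_2>0$ such that, with probability at least $1-K_1n^{-2}$,*
$$D_{\hat m}\ge\frac{K_2\,n}{\ln n}\qquad\text{and}\qquad \ell(s,\hat s_{\hat m})\ge\ln(n)\,\inf_m\ell(s,\hat s_m).$$

### 3.4 Optimal penalties

The second theorem also requires a lower bound on the bias.

- **(Ap)** $C_-D_m^{-\beta_-}\le b_m\le C_+D_m^{-\beta_+}$ for all $m$, where $\beta_-\ge\beta_+$.

Fix $\eta$ and $\tau$ with
$$0<\eta<\frac{\min(\beta_+,1)}2,\qquad 0<\tau<\tau_0:=\min\Big\{\frac1{2(1+\beta_-)},\ \frac{\min(\beta_+,1)}4\Big\},$$
and put $\epsilon_n=\min\{n^{-\tau},(\ln n)^{-1/5}\}$.

**Theorem 2** (AM, Theorem 3). *Make the assumptions of Section 3.2, and (Ap). Let $\delta\in(0,1)$, and suppose that with probability at least $1-L_{\rm pen}n^{-2}$,*
$$(2-\delta)v_m\le\operatorname{pen}(m)\le(2+\delta)v_m\quad\text{for all }m\in\mathcal M_n .$$
*Put $C=(1+\delta)/(1-\delta)$. Then there is $K_3$ such that, with probability at least $1-K_3n^{-2}$,*
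$$D_{\hat m}\le n^{1-\eta}\qquad\text{and}\qquad \ell(s,\hat s_{\hat m})\le(C+\epsilon_n)\inf_m\ell(s,\hat s_m).\tag{4}$$
*In addition,*
$$\mathbb E\big[\ell(s,\hat s_{\hat m})\big]\le(C+\epsilon_n)\,\mathbb E\Big[\inf_m\ell(s,\hat s_m)\Big]+\frac{A^2K_3}{n^2}.\tag{5}$$

AM assert that a polynomial rate is possible for $\epsilon_n$, and $\tau_0$ gives an explicit range for its exponent. They deduce Theorem 2 from a more general oracle inequality, which we also prove (Theorem 4).

### 3.5 Comparison with earlier proofs

We keep from AM the decomposition (1), the use of Bernstein's inequality for $\hat b_m$ and $\hat p_\lambda$, and the comparison of $\hat m$ with models of dimensions $\sqrt n$ and $n/\ln n$. The other steps change as follows.

| Step | AM | This paper |
|---|---|---|
| Deviations of $p_2$ | Boucheron and Massart (2011), with a modulus of continuity bound for the empirical process | Bernstein's inequality for a Poisson sample |
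| Deviations of $p_1$ | Arlot (2008, Proposition 9) | Comparison of the weights in (2) |
| $\mathbb E[p_1]\approx\mathbb E[p_2]$ | Arlot (2008, Lemma 7) | Integration of that comparison |
| Oracle model | A lemma locating its dimension | Monotonicity of $R\mapsto R/(1+cR)$ |

The closest earlier treatment of $p_2$ is that of Arlot (2008, 2009), who conditions on the cell of each observation and applies moment inequalities. Conditioning also makes the cells independent. However, it centres $np_2(m)$ at the random sum $\sum_\lambda\sigma_\lambda^2\mathbf 1_{\hat p_\lambda>0}$, which needs further control when $D_m$ is of order $n$. Saumard (2013) assumes that all dimensions are $O(n/(\ln n)^2)$. The theorems of AM have no such restriction, and the Poisson argument treats all dimensions at once.

The individual devices are classical. Poissonization goes back at least to Kac (1949), and the factor $e\sqrt n$ is familiar from balls-into-bins problems (Mitzenmacher and Upfal, 2005, Section 5.4). Castellan (1999) controlled the ratios $\hat p_\lambda/p_\lambda$ for density histograms, and Baraud (2002) compared empirical and true norms in random-design regression. Measuring all errors against a deterministic risk such as $R_m$ is the method of Shibata (1981) and Li (1987), also used by Lerasle (2012). Our contribution is to combine these devices so that they give the full theorems.

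## 4. Conclusion

For regressograms, the slope heuristics follows from relative deviation bounds for $\hat p_\lambda$, $\hat b_m$ and $p_2(m)$, all three given by Bernstein's inequality. The rest is deterministic. The argument relies on the cells being disjoint, so it does not replace the work of Saumard and of Navarro and Saumard on more general models.

## Appendix A. Proofs

### A.1 Conventions and notation

The letter $L$ stands for a positive constant that may change from line to line. It depends only on the constants in the assumptions and the parameters of the theorem being proved. We may assume $n\ge n_0$ for a constant $n_0$ of the same kind. Indeed $\ell(s,\hat s_{\hat m})\le4A^2$, so all claims are trivial for $n<n_0$ once $K_1,K_3\ge4n_0^2$.

A model with $D_m>n$ is never admissible, and we delete such models from $\mathcal M_n$. Every remaining cell has $np_\lambda\ge c_r$ and $\sigma_{\min}^2\le\sigma_\lambda^2\le A^2$. Hence (3) gives
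$$\kappa\frac{D_m}n\le v_m\le A^2\frac{D_m}n,\qquad\text{where }\kappa=\sigma_{\min}^2(1-e^{-c_r})\le A^2.\tag{6}$$
By (P2), (Ap$_u$) and (6),
$$R_{m_0}\le L\rho,\qquad\text{where }\rho=n^{-\min(\beta_+,1)/2}.\tag{7}$$

Write $\ell_m=\ell(s,\hat s_m)$. The theorems are deduced from the next lemma, which is proved in Sections A.5 and A.6.

**Lemma 3.** *Assume (P1), (Ab), (An) and (Ar$^X_\ell$). There are constants $L_0,L_1$ and an event $\Omega_n$, of probability at least $1-10c_{\mathcal M}n^{-2}$, on which the following holds for all $\varepsilon\in(0,1]$ and $m\in\mathcal M_n$. With*
$$r=\frac{L_0\ln n}{\varepsilon n},\qquad \theta_m=\varepsilon+\frac{L_1R_m\ln n}{\varepsilon},$$
*we have*
$$\big|\operatorname{crit}(m)-\big(b_m-v_m+\operatorname{pen}(m)\big)\big|\le\varepsilon R_m+2r,\tag{8}$$
$$|\ell_m-R_m|\le\theta_m\ell_m+\varepsilon R_m+r,\tag{9}$$
*and $m$ is admissible if $\theta_m<1$.*

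In Sections A.3 and A.4 we work on the intersection of $\Omega_n$ with the event where the assumption on the penalty holds. It has probability at least $1-Ln^{-2}$.

### A.2 A general oracle inequality

**Theorem 4** (AM, Theorem 5). *Make the assumptions of Section 3.2, and (Ap). Let $\xi,c_1,C_1,C_2\ge0$ and $c_2>1$. Suppose that with probability at least $1-L_{\rm pen}n^{-2}$, every $m$ with $D_m\ge(\ln n)^\xi$ satisfies*
$$c_1\mathbb E[p_1(m)]+c_2v_m\le\operatorname{pen}(m)\le C_1\mathbb E[p_1(m)]+C_2v_m.\tag{10}$$
*Then the conclusions of Theorem 2 hold with $C=a_+/a_-$, where*
$$a_+=\max(C_1+C_2-1,\,1),\qquad a_-=\min(c_1+c_2-1,\,1).$$

Theorem 2 is the case $\xi=c_1=C_1=0$, $c_2=2-\delta$, $C_2=2+\delta$.

### A.3 Proof of Theorem 4

Apply Lemma 3 with $\varepsilon=n^{-(\tau+\tau_0)/2}$. Use (6) if $D_m\ge n^{1/(1+\beta_-)}$, and (Ap) otherwise, to get
$$nR_m\ge\min(\kappa,C_-)\,n^{1/(1+\beta_-)}\quad\text{for all }m.$$
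By the definition of $\tau_0$, it follows that for large $n$ and all $m$,
$$r\le\varepsilon R_m,\qquad \frac{(\ln n)^\xi}n\le\varepsilon R_m,\qquad L_1\rho(\ln n)^2\le\varepsilon^2.\tag{11}$$
Let $m_*$ minimize $R_m$ over $\mathcal M_n$. By (7), $R_{m_*}\le L\rho$, so $m_*$ belongs to the deterministic set
$$\mathcal G=\{m\in\mathcal M_n: R_m\le\rho\ln n\}.$$

**Models in $\mathcal G$.** Let $m\in\mathcal G$. By (Ap) and (6), $(\ln n)^\xi\le D_m\le n^{1-\eta}$. By (11), $\theta_m\le2\varepsilon\le1/2$. Thus, on $\Omega_n$, the model $m$ is admissible and (9) gives $|\ell_m-R_m|\le2\varepsilon(\ell_m+R_m)$. This implies $\ell_m\le3R_m$, and so
$$|p_1(m)-v_m|=|\ell_m-R_m|\le8\varepsilon R_m.\tag{12}$$
Outside $\Omega_n$, the left-hand side is at most $4A^2$. Taking expectations,
$$\big|\mathbb E[p_1(m)]-v_m\big|\le8\varepsilon R_m+Ln^{-2}\le9\varepsilon R_m.$$
Inserting this bound and (10) into (8), we obtain
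$$(a_--L\varepsilon)R_m\le\operatorname{crit}(m)\le(a_++L\varepsilon)R_m\qquad\text{for all }m\in\mathcal G.\tag{13}$$

**The selected model.** Every $m\in\mathcal M_n$ satisfies $\operatorname{pen}(m)\ge c_2v_m-L\varepsilon R_m$. If $D_m\ge(\ln n)^\xi$, this follows from (10). Otherwise it holds because $\operatorname{pen}(m)\ge0$ and $v_m\le A^2\varepsilon R_m$, by (6) and (11). Hence (8) and (13) give
$$\big(\min(c_2-1,1)-L\varepsilon\big)R_{\hat m}\le\operatorname{crit}(\hat m)\le\operatorname{crit}(m_*)\le L\rho .$$
So $\hat m\in\mathcal G$ for large $n$, and in particular $D_{\hat m}\le n^{1-\eta}$. We can now apply (13) to both $\hat m$ and $m_*$, and then (12) to $\hat m$. This yields
$$\ell_{\hat m}\le(a_+/a_-+L\varepsilon)\,R_{m_*}.\tag{14}$$

**The oracle.** For every $m\in\mathcal M_n$, (9) and (11) give
$$\ell_m\ge\frac{(1-2\varepsilon)R_m}{1+\varepsilon+L_1R_m\ln(n)/\varepsilon}.$$
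The right-hand side is an increasing function of $R_m$, so it is smallest at $m_*$, where the denominator is at most $1+2\varepsilon$. Therefore
$$\inf_m\ell_m\ge\frac{1-2\varepsilon}{1+2\varepsilon}\,R_{m_*}.$$
Together with (14), this proves (4), since $L\varepsilon\le\epsilon_n$ for large $n$.

Finally, the complement of the event we have worked on contributes at most $4A^2Ln^{-2}$ to $\mathbb E[\ell_{\hat m}]$. This gives (5). ∎

### A.4 Proof of Theorem 1

Apply Lemma 3 with $\varepsilon=(1-K)/4$, so that $r\le L\ln(n)/n$.

**Dimension of the selected model.** Fix a constant $c\in(0,c_0/c_{\rm rich}]$ with $L_1A^2c_{\rm rich}c\le\varepsilon/4$. Let $m_1$ be given by (P2+) with $l=cn/\ln n$. By (6) and (Ap$_u$),
$$\frac{\kappa c}{\ln n}\le v_{m_1}\le\frac{A^2c_{\rm rich}c}{\ln n},\qquad b_{m_1}=o(1/\ln n).$$
Thus $\theta_{m_1}\le1/2+o(1)$, and $m_1$ is admissible. By (8) and $0\le\operatorname{pen}(m)\le(1-4\varepsilon)v_m$,
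$$-2v_{\hat m}-2r\le\operatorname{crit}(\hat m)\le\operatorname{crit}(m_1)\le2b_{m_1}-3\varepsilon v_{m_1}+2r.$$
Both $b_{m_1}$ and $r$ are $o(1/\ln n)$, so for large $n$ we get $v_{\hat m}\ge\varepsilon\kappa c/\ln n$. By (6), $D_{\hat m}\ge K_2n/\ln n$ with $K_2=\varepsilon\kappa c/A^2$.

**Loss of the selected model.** Since $R_{\hat m}\ge\varepsilon\kappa c/\ln n$, we have $r\le R_{\hat m}/4$ and $1+\theta_{\hat m}\le LR_{\hat m}\ln n$. Then (9) gives
$$\ell_{\hat m}\ge\frac{R_{\hat m}}{2(1+\theta_{\hat m})}\ge\frac1{L\ln n}.$$
On the other hand, $\theta_{m_0}\le1/2$ by (7). So $m_0$ is admissible, and (9) gives $\ell_{m_0}\le2(2R_{m_0}+r)\le L\rho$. The ratio $\ell_{\hat m}/\ell_{m_0}$ is therefore at least $1/(L\rho\ln n)$, which exceeds $\ln n$ for large $n$. ∎

### A.5 The concentration inequality

**Proposition 5.** *Assume (P1), (Ab), (An) and (Ar$^X_\ell$). There are a constant $L_0$ and an event $\Omega_n$, of probability at least $1-10c_{\mathcal M}n^{-2}$, on which, for all $\varepsilon\in(0,1]$, $m\in\mathcal M_n$ and $\lambda\in\Lambda_m$,*
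$$|\hat p_\lambda-p_\lambda|\le\varepsilon p_\lambda+r,\qquad|\hat b_m-b_m|\le\varepsilon b_m+r,\qquad|p_2(m)-v_m|\le\varepsilon v_m+r,$$
*where $r=L_0\ln(n)/(\varepsilon n)$.*

**Proof of Lemma 3.** The last two bounds and (1) give (8). Put $L_1=L_0/(c_r\kappa)$. Since $1/p_\lambda\le D_m/c_r\le nR_m/(c_r\kappa)$, the first bound gives
$$|\hat p_\lambda-p_\lambda|\le\theta_mp_\lambda\quad\text{for all }\lambda\in\Lambda_m.$$
In particular, no cell is empty if $\theta_m<1$. Multiply by $(\hat\beta_\lambda-\beta_\lambda)^2$ and sum over $\lambda$. By (2),
$$|p_1(m)-p_2(m)|\le\theta_m\,p_1(m)\le\theta_m\ell_m .$$
Since $\ell_m-R_m=(p_1(m)-p_2(m))+(p_2(m)-v_m)$, inequality (9) follows. ∎

### A.6 Proof of Proposition 5

We use three standard facts.

*Hoeffding's inequality* (Boucheron et al., 2013, Theorem 2.8). Let $T$ be a sum of $j\ge1$ independent centred variables, each confined to an interval of length $2A$. Then $\mathbb P(T^2/j>t)\le2e^{-t/(2A^2)}$ for all $t>0$.

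*Bernstein's inequality* (Boucheron et al., 2013, Theorem 2.10). Let $(Z_i)$ be a finite family of independent variables, and let $\mu\ge0$ and $c>0$ satisfy
$$\sum_i\mathbb E|Z_i|^k\le\frac{k!}2\,\mu c^{k-1}\quad\text{for all integers }k\ge2.$$
Then, for each $x>0$, with probability at least $1-2e^{-x}$,
$$\Big|\sum_i(Z_i-\mathbb EZ_i)\Big|\le\sqrt{2\mu cx}+cx.\tag{15}$$
The right-hand side is at most $\varepsilon\mu+2cx/\varepsilon$ for every $\varepsilon\in(0,1]$.

*Poisson splitting* (Kingman, 1993, Chapter 5). Draw a Poisson number, with mean $n$, of independent observations with law $P$. The subsamples falling in the different cells of a partition are independent. The one in $I_\lambda$ has a Poisson size with mean $np_\lambda$, and given its size it is i.i.d. with law $P(\cdot\mid X\in I_\lambda)$.

Take $x=(\alpha_{\mathcal M}+3)\ln n$ and fix $m\in\mathcal M_n$.

**Cell frequencies.** Apply (15) to $Z_i=\mathbf 1_{X_i\in I_\lambda}$, with $\mu=np_\lambda$ and $c=1$, and divide by $n$.

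**Empirical bias.** Let
$$Z_i=(s_m(X_i)-Y_i)^2-(s(X_i)-Y_i)^2=\big(s_m(X_i)-s(X_i)\big)\big(s_m(X_i)+s(X_i)-2Y_i\big).$$
The first expression gives $|Z_i|\le4A^2$, and the second gives $\mathbb EZ_i^2\le16A^2b_m$. Apply (15) with $\mu=nb_m$ and $c=16A^2$, and divide by $n$.

**Empirical excess risk.** Extend the sample to an infinite i.i.d. sequence. For $j\ge0$, with $0/0=0$, define
$$Z_\lambda(j)=\frac{\big(\sum_{i\le j}(Y_i-\beta_\lambda)\mathbf 1_{X_i\in I_\lambda}\big)^2}{\sum_{i\le j}\mathbf 1_{X_i\in I_\lambda}},\qquad W_j=\sum_{\lambda\in\Lambda_m}Z_\lambda(j).$$
By (2), $W_n=np_2(m)$.

Let $N$ be a Poisson variable with mean $n$, independent of the sequence. By Poisson splitting, the variables $Z_\lambda(N)$ are independent, with means $\sigma_\lambda^2(1-e^{-np_\lambda})$. Hoeffding's inequality, applied conditionally on the number of points in $I_\lambda$, gives $\mathbb P(Z_\lambda(N)>t)\le2e^{-t/(2A^2)}$. Integrating this tail and using (6), we get for all $k\ge2$
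$$\sum_{\lambda\in\Lambda_m}\mathbb E\big[Z_\lambda(N)^k\big]\le2D_m\,k!\,(2A^2)^k\le\frac{k!}2\,(nv_m)\,c^{k-1},\qquad\text{where }c=\frac{16A^4}\kappa\ge2A^2 .$$
So (15) applies to $W_N$ with $\mu=nv_m$.

To return to $n$ observations, note that $\mathbb P(N=n)=e^{-n}n^n/n!\ge1/(e\sqrt n)$. Hence, for every Borel set $B$,
$$\mathbb P(W_n\in B)=\mathbb P(W_N\in B\mid N=n)\le e\sqrt n\;\mathbb P(W_N\in B).$$
It follows that, with probability at least $1-2e\sqrt n\,e^{-x}$,
$$\big|np_2(m)-\mathbb E[W_N]\big|\le\varepsilon nv_m+\frac{2cx}\varepsilon\quad\text{for all }\varepsilon\in(0,1].$$

It remains to compare $\mathbb E[W_N]$ with $nv_m$. For $p\in[0,1]$, we have $(1-p)^ne^{np}\ge(1-p^2)^n\ge1-np^2$, so that
$$0\le e^{-np}-(1-p)^n\le np^2e^{-np}\le p.$$
By (3), $|\mathbb E[W_N]-nv_m|\le\sum_\lambda\sigma_\lambda^2p_\lambda\le A^2$. This proves the third bound of the proposition, for a suitable $L_0$.

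**Union bound.** Each model has at most $n$ cells. The probability that one of the bounds fails for some model is therefore at most
$$c_{\mathcal M}n^{\alpha_{\mathcal M}}\big(2n+2+2e\sqrt n\big)e^{-x}\le10c_{\mathcal M}n^{-2}.\qquad∎$$

## References

H. Akaike. Information theory and an extension of the maximum likelihood principle. In *Second International Symposium on Information Theory*, 267–281, 1973.

S. Arlot. V-fold cross-validation improved: V-fold penalization. arXiv:0802.0566, 2008.

S. Arlot. Model selection by resampling penalization. *Electron. J. Stat.*, 3:557–624, 2009.

S. Arlot. Minimal penalties and the slope heuristics: a survey. *J. Soc. Fr. Stat.*, 160(3), 2019. arXiv:1901.07277.

S. Arlot and P. Massart. Data-driven calibration of penalties for least-squares regression. *J. Mach. Learn. Res.*, 10:245–279, 2009. arXiv:0802.0837.

Y. Baraud. Model selection for regression on a random design. *ESAIM Probab. Stat.*, 6:127–146, 2002.

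L. Birgé and P. Massart. Minimal penalties for Gaussian model selection. *Probab. Theory Related Fields*, 138:33–73, 2007.

S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.

S. Boucheron and P. Massart. A high-dimensional Wilks phenomenon. *Probab. Theory Related Fields*, 150:405–433, 2011.

G. Castellan. Modified Akaike's criterion for histogram density estimation. Technical report, Université Paris-Sud, 1999.

M. Kac. On deviations between theoretical and empirical distributions. *Proc. Natl. Acad. Sci. USA*, 35:252–257, 1949.

J. F. C. Kingman. *Poisson Processes*. Oxford University Press, 1993.

M. Lerasle. Optimal model selection in density estimation. *Ann. Inst. Henri Poincaré Probab. Stat.*, 48:884–908, 2012.

K.-C. Li. Asymptotic optimality for $C_p$, $C_L$, cross-validation and generalized cross-validation: discrete index set. *Ann. Statist.*, 15:958–975, 1987.

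C. L. Mallows. Some comments on $C_p$. *Technometrics*, 15:661–675, 1973.

M. Mitzenmacher and E. Upfal. *Probability and Computing*. Cambridge University Press, 2005.

F. Navarro and A. Saumard. Slope heuristics and V-fold model selection in heteroscedastic regression using strongly localized bases. *ESAIM Probab. Stat.*, 21:412–451, 2017. arXiv:1505.05654.

A. Saumard. Optimal upper and lower bounds for the true and empirical excess risks in heteroscedastic least-squares regression. *Electron. J. Stat.*, 6:579–655, 2012. arXiv:1304.6691.

A. Saumard. Optimal model selection in heteroscedastic regression using piecewise polynomial functions. *Electron. J. Stat.*, 7:1184–1223, 2013. arXiv:1104.1050.

R. Shibata. An optimal selection of regression variables. *Biometrika*, 68:45–54, 1981.
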